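\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\title[One step of elimination and the rank distribution]{One step of elimination and the rank distribution of random matrices over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cQ_{q,n}$ be the law of the corank of a uniform $n\times(n+m)$ matrix over $\F_q$, and let $\cQ_q$ be its limit as $n\to\infty$. By conditioning on the first row of the matrix, we show that
\[
\frac{1}{4q^{n+m+1}}\le\|\cQ_{q,n}-\cQ_q\|_{\TV}\le\frac{2}{q^{n+m+1}}.
\]
This contains the main theorem of Fulman and Goldstein, who used Stein's method. The proof takes a few lines and needs no formula for either law. A similar comparison of neighboring sizes applies to symmetric and alternating matrices.
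\end{abstract}

\maketitle

\section{Introduction}

This note concerns the speed at which the corank of a random matrix over a finite field approaches its limiting law. Fix a field $\F_q$ and an integer $m\ge0$. For $n\in\N_0=\{0,1,\ldots\}$, let $M_n$ be a uniformly distributed $n\times(n+m)$ matrix over $\F_q$, and set
\[
Q_{q,n}=n-\rank(M_n),\qquad p_{k,n}=P(Q_{q,n}=k),
\]
so that $Q_{q,0}=0$. Write $\cQ_{q,n}$ for the law of $Q_{q,n}$ and $\cQ_q$ for its limit as $n\to\infty$. The existence of the limit will come out of the proof. Distributions on $\N_0$ are compared in the total variation distance
\begin{equation}\label{tv}
\|P_1-P_2\|_{\TV}=\frac12\sum_{k\ge0}|P_1(k)-P_2(k)|=\max_{A\subset\N_0}\bigl(P_1(A)-P_2(A)\bigr).
\end{equation}
Fulman and Goldstein \cite[Theorem 1.1]{FG} proved the following, with $1/8$ and $3$ in place of the constants $1/4$ and $2$.

\begin{theorem}\label{main}
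For all $q\ge2$, $n\ge1$ and $m\ge0$,
\[
\frac{1}{4q^{n+m+1}}\le\|\cQ_{q,n}-\cQ_q\|_{\TV}\le\frac{2}{q^{n+m+1}}.
\]
\end{theorem}

Our proof realizes $M_n$ as a quotient of $M_{n+1}$ rather than as a submatrix. Unless the first row of $M_{n+1}$ is zero, which has probability $q^{-(n+m+1)}$, factoring out that row leaves a copy of $M_n$ with the same corank. Both bounds follow from this one observation.

We describe three earlier approaches. First, the upper bound in \cite{FG} starts from product formulas for the two laws. It derives a Stein characterization of each, computes $Eq^{Q_{q,n}}$, and estimates the solution of the Stein equation. The lower bound there compares the masses at $0$, and we keep that idea.

Second, and closest to this note, Arratia and Earnest \cite{AE} gave two arguments. In their Section 3, they encode the coranks as a countdown process driven by independent geometric delays, couple it to a process that comes down from infinity, and transpose the matrix to gain the factor $q^{-m}$. This yields the same upper bound as ours. In their Sections 5 and 6, they derive the product formulas and determine where the ratio of the two mass functions exceeds one. This shows that the distance equals the difference of the masses at $0$, which is more precise than Theorem~\ref{main}.

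Third, Xu and Zhu \cite{XZ} obtained asymptotic expansions, for this and other ensembles, by diagonalizing the Markov chain that the coranks form.

The constants in Theorem~\ref{main} are therefore not new, and our contribution is the proof. After transposition, our exceptional event corresponds to a delay at the top level of the process in \cite{AE}. Using that event directly removes the need for the process, the transposition and the product formulas. The remaining ingredients are standard. Exposing a row is the first step in the classical count of invertible matrices, and Lemma~\ref{compare} is a minorization bound of Doeblin's type. A Cauchy sequence argument in total variation also appears in Lvov's work \cite{L} on matrices over finite local rings.

Section~\ref{prelim} records two elementary estimates, and Section~\ref{uniform} proves Theorem~\ref{main}. Section~\ref{symmetric}, which is not needed for that theorem, applies the same estimates to symmetric and alternating matrices. There the symbols $Q_{q,n}$, $p_{k,n}$, $\cQ_{q,n}$ and $\cQ_q$ refer to those ensembles.

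\section{Preliminaries}\label{prelim}

The following lemma turns a comparison of consecutive distributions into two-sided bounds on the distance to the limit.

\begin{lemma}\label{compare}
Let $P_0,P_1,\ldots$ be probability distributions on $\N_0$, and let $\eps_0,\eps_1,\ldots\in[0,1]$ have finite sum. Suppose that for all $j,k\in\N_0$,
\begin{equation}\label{minor}
P_{j+1}(k)\ge(1-\eps_j)P_j(k),\quad\text{with equality when }k=0.
\end{equation}
Then $P_j$ converges in total variation to a probability distribution $P_\infty$, and for every $n$,
\[
\eps_nP_n(0)\le\|P_n-P_\infty\|_{\TV}\le\sum_{j\ge n}\eps_j.
\]
\end{lemma}

\begin{proof}
Summing \eqref{minor} over $k\in A$ gives $P_j(A)-P_{j+1}(A)\le\eps_j$, so $\|P_j-P_{j+1}\|_{\TV}\le\eps_j$ by \eqref{tv}. Hence the sequence converges in $\ell^1$, and the triangle inequality gives the upper bound. Since $P_j(0)$ is nonincreasing in $j$,
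\[
\|P_n-P_\infty\|_{\TV}\ge P_n(0)-P_\infty(0)\ge P_n(0)-P_{n+1}(0)=\eps_nP_n(0).\qedhere
\]
\end{proof}

We also use the union bound for independent events, in the form
\begin{equation}\label{union}
\prod_i(1-a_i)\ge1-\sum_ia_i\qquad\text{for }a_i\in[0,1].
\end{equation}

\section{Uniform matrices over finite fields}\label{uniform}

Throughout this section, $\eps_n=q^{-(n+m+1)}$. One step of Gaussian elimination verifies hypothesis \eqref{minor}.

\begin{lemma}\label{pivot}
For all $n,k\in\N_0$ we have $p_{k,n+1}\ge(1-\eps_n)p_{k,n}$, with equality when $k=0$.
\end{lemma}

\begin{proof}
Condition on the first row $v$ of $M_{n+1}$. If $v\ne0$, the images of the other $n$ rows in $\F_q^{n+m+1}/\langle v\rangle\cong\F_q^{n+m}$ are independent and uniform. They thus form a copy of $M_n$, whose rank is $\rank(M_{n+1})-1$ and whose corank is therefore $Q_{q,n+1}$. As $P(v=0)=\eps_n$, it follows that
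\[
p_{k,n+1}=(1-\eps_n)p_{k,n}+P(v=0,\ Q_{q,n+1}=k).
\]
The last term vanishes for $k=0$, since the rows are dependent when $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{compare} and~\ref{pivot} show that $\cQ_q$ exists and that
\[
\frac{p_{0,n}}{q^{n+m+1}}\le\|\cQ_{q,n}-\cQ_q\|_{\TV}\le\sum_{j\ge n}\frac{1}{q^{j+m+1}}\le\frac{2}{q^{n+m+1}}.
\]
Finally, $p_{0,0}=1$ and $\eps_j\le2^{-(j+1)}$, so the equality in Lemma~\ref{pivot} and \eqref{union} give
\[
p_{0,n}=\prod_{j=0}^{n-1}(1-\eps_j)\ge\frac12\Bigl(1-\frac14-\frac18-\cdots\Bigr)=\frac14.\qedhere
\]
\end{proof}

\begin{remark}
The theorem also holds for real $q\ge2$, if $\cQ_{q,n}$ is defined on $\{0,\ldots,n\}$ by the classical formula \cite[equation (1)]{FG}
\[
p_{k,n}=\frac{1}{q^{k(m+k)}}\,\frac{\prod_{i=1}^{n+m}(1-q^{-i})\prod_{i=k+1}^{n}(1-q^{-i})}{\prod_{i=1}^{n-k}(1-q^{-i})\prod_{i=1}^{m+k}(1-q^{-i})}.
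\]
These numbers are positive. They sum to $1$, because their sum is a rational function of $q$ that equals $1$ at every prime power. Lemma~\ref{pivot} is trivial for $k>n$, and for $k\le n$ it can be read off from
\[
\frac{p_{k,n+1}}{p_{k,n}}=(1-\eps_n)\,\frac{1-q^{-(n+1)}}{1-q^{-(n+1-k)}},
\]
a one-step version of the ratio in \cite[Section 6]{AE}. The rest of the proof is unchanged.
\end{remark}

\section{Symmetric and alternating matrices over finite fields}\label{symmetric}

Lemma~\ref{compare} also covers the ensembles of \cite[Sections 4 and 5]{FG}, which are not treated in \cite{AE}. Here we use the known rank counts and compare sizes $n$ and $n+2$.

For a uniform symmetric $n\times n$ matrix over $\F_q$, let $Q_{q,n}$ be $n$ minus the rank. MacWilliams' count \cite{M}, as quoted in \cite[Section 4]{FG}, becomes, after collecting powers of $q$,
\begin{equation}\label{sym}
p_{k,n}=q^{-\binom{k+1}{2}}\,\frac{\prod_{i=k+1}^{n}(1-q^{-i})}{\prod_{i=1}^{h}(1-q^{-2i})},\qquad h=\Bigl\lfloor\frac{n-k}{2}\Bigr\rfloor,\quad 0\le k\le n.
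\end{equation}
An alternating matrix is a skew-symmetric matrix with zero diagonal. For a uniform one of size $n\times n$, let $Q_{q,n}$ be $\lfloor n/2\rfloor$ minus half the rank. The counts of \cite{C} and \cite[Chapter 15]{MS}, as quoted in \cite[Section 5]{FG}, become
\begin{equation}\label{alt}
p_{k,n}=q^{-\binom{n-2h}{2}}\,\frac{\prod_{i=n-2h+1}^{n}(1-q^{-i})}{\prod_{i=1}^{h}(1-q^{-2i})},\qquad h=\Bigl\lfloor\frac n2\Bigr\rfloor-k,\quad 0\le k\le\Bigl\lfloor\frac n2\Bigr\rfloor.
\end{equation}
In both cases let $\cQ_q$ be the limit of $\cQ_{q,n+2j}$ as $j\to\infty$. In the symmetric case, \eqref{sym} shows that it does not depend on the parity of $n$.

\begin{theorem}\label{second}
Let $n\ge1$, and let $s$ be the least odd integer greater than $n$. For both ensembles,
\[
\frac{5}{12q^{s}}\le\|\cQ_{q,n}-\cQ_q\|_{\TV}\le\frac{4}{3q^{s}}.
\]
\end{theorem}

The corresponding lower constants in \cite{FG} are $0.18$ and $0.37$, and the upper ones range from $1.5$ to $2.25$.

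\begin{proof}
For fixed $k$, replacing $n$ by $n+2$ raises $h$ by one. The numbers $n+1$ and $n+2$ are $s$ and $2\lfloor n/2\rfloor+2$ in some order. So whenever $p_{k,n}>0$, both \eqref{sym} and \eqref{alt} give
\[
\frac{p_{k,n+2}}{p_{k,n}}=(1-q^{-s})\,\frac{1-q^{-(2\lfloor n/2\rfloor+2)}}{1-q^{-(2h+2)}}.
\]
The last fraction is at least $1$ because $h\le\lfloor n/2\rfloor$, and it equals $1$ when $k=0$. Thus Lemma~\ref{compare} applies with $P_j=\cQ_{q,n+2j}$ and $\eps_j=q^{-(s+2j)}$, and gives
\[
\frac{p_{0,n}}{q^{s}}\le\|\cQ_{q,n}-\cQ_q\|_{\TV}\le\frac{q^{-s}}{1-q^{-2}}\le\frac{4}{3q^{s}}.
\]
In either ensemble, $p_{0,n}$ is a product of factors $1-q^{-i}$ over distinct odd $i$. By \eqref{union},
\[
p_{0,n}\ge\frac12\Bigl(1-\frac18-\frac1{32}-\cdots\Bigr)=\frac{5}{12}.\qedhere
\]
\end{proof}

\end{document}
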